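\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Fuk}{\overline{D\mathsf{Fuk}}}
\newcommand{\dsing}{D^b_{\mathrm{sing}}}
\newcommand{\Dsing}{\overline{D^b_{\mathrm{sing}}}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}

\title{A short comparison of the mirrors of a genus two curve\\
and an intersection of two quadrics}
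\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A curve $C$ of genus two determines a smooth intersection of two
quadrics $X_4\subset\PP^5$, and Bondal and Orlov \cite{BO} embedded
$D^b(C)$ in $D^b(X_4)$. Kapustin, Katzarkov, Orlov and Yotov
conjectured that the Fukaya categories are related in the same way.
Their main result \cite[Theorem~6.1]{KKOY} obtains the embedding in a
large volume limit, assuming Homological Mirror Symmetry (HMS) for
$X_4$. We give a short proof of that result.

\medskip\noindent
{\bfseries Theorem~\ref{theo:main}.} {\em If HMS holds for $X_4$, then
the large volume limit of the Karoubi completed Fukaya category of $C$
embeds fully faithfully in the Karoubi completed Fukaya category of
$X_4$. The same is true without taking the limit.}

\medskip
The task is to compare the singularity categories of the zero fibers
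of two Landau--Ginzburg mirrors. In \cite{KKOY} the components of both
fibers are determined through a long series of blow-ups and flops. An
isomorphism between formal neighborhoods of the singular loci is then
inferred from the agreement of their combinatorics and of a
cross-ratio. We neither use nor assert such an isomorphism. We only
check that each fiber has normal crossings along three rational curves
through two points, which can be read from a few local equations.

That this should suffice is an idea of Pascaleff and Sibilla
\cite{PS1,PS2}. They show that, under an orientability assumption, the
singularity category of a normal crossings fiber with rational double
curves depends only on a trivalent graph. They do so by gluing copies
of the category of $xyz$. Our Theorem~\ref{theo:theta} is a special
case of their result, and our proof is modeled on theirs. In this case
one can dispense with their sheaf of categories on graphs, with its
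framings and weights. Two affine charts are enough, and their
comparison comes down to the fact that homotopic maps have isomorphic
cones. The contribution of this note is that direct argument together
with the short treatment of the mirrors. From \cite{KKOY} we take the
equations of the mirrors, the definition of the limit and the plan of
comparing zero fibers, but none of the results.

Section~\ref{sec:def} fixes the terminology. The mirrors of $C$ are
treated in section~\ref{sec:curve} and the mirror of $X_4$ in
section~\ref{sec:quadrics}. Section~\ref{sec:compare} deduces the main
theorem, and section~\ref{sec:glue} supplies the gluing argument.

\medskip\noindent
{\bfseries Remark:} Smith \cite{Sm} has constructed the embedding with
no HMS hypothesis and in every genus. That stronger theorem has a much
longer proof, based on quilted Floer theory and on deformations of
$A_\infty$-algebras. It is not used here.

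\section{Definitions}\label{sec:def}

A Landau--Ginzburg model $(Y,w)$ is a smooth quasi-projective complex
variety with a nonconstant regular function. We put $Y_t=w^{-1}(t)$ and
\[
\dsing(Y_t)=D^b(Y_t)/\Perf(Y_t),\qquad
D^b(Y,w)=\bigoplus_{t\in\C}\dsing(Y_t).
\]
A bar over a category denotes its Karoubi completion.

\begin{defi}
A three-dimensional model $(Y,w)$ is of \emph{theta type} if
\begin{itemize}
\item the divisor of $w$ is $S_1+S_2+S_3$, where the $S_i$ are smooth
surfaces crossing normally;
\item each double curve $q_i=S_j\cap S_k$, $\{i,j,k\}=\{1,2,3\}$, is
isomorphic to $\PP^1$;
\item $S_1\cap S_2\cap S_3$ consists of two points $M$ and $N$.
\end{itemize}
The singular locus of $Y_0$ is then $\Theta=q_1\cup q_2\cup q_3$.
\end{defi}

The following statement is proved in section~\ref{sec:glue}.

\begin{theo}\label{theo:theta}
The $\C$-linear triangulated categories $\Dsing(Y_0)$ of any two models
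of theta type are equivalent.
\end{theo}

\begin{rem}\label{rem:choice}
A mirror in the sense of \cite{KKOY} is a crepant resolution of an
explicit threefold, proper over the $w$-line. It is standard that its
category does not depend on the projective crepant resolution chosen.
Two choices are connected by flops \cite{Ko}, a flop gives a
Fourier--Mukai equivalence over the base \cite{Br,VdB}, and such an
equivalence passes to the singularity categories of the fibers
\cite{BP}. We therefore work with whichever resolution is convenient.
The resolutions singled out in \cite{KKOY} are specified there to be of
theta type, so for them this independence also follows from
Theorem~\ref{theo:theta}.
\end{rem}

\section{The curve of genus two}\label{sec:curve}

\subsection{The Hori--Vafa mirror}

The affine mirror of $C\subset\PP^1\times\PP^1$ is
\[
x_1x_2=a_1x_3^3,\qquad x_4x_5=a_2x_3^2,\qquad w=x_1+\dots+x_5,
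\]
where $a_1,a_2\in\C^*$ are the exponentiated periods of the
complexified K\"ahler form $B+i\omega$. Choose $c$ with $c^2=1/a_2$.
Replace $x_3$ by $cx_3$, and then rescale $w$ and all the $x_i$ by
$1/(a_1c^3)$. The partial compactification of \cite[\S4.1]{KKOY}
becomes the subvariety of $\PP^5\times\C_w$ given by
\begin{equation}\label{eq:curve}
x_0x_1x_2=x_3^3,\qquad x_4x_5=x_3^2,\qquad
x_1+x_2+cx_3+x_4+x_5=wx_0 .
\end{equation}
The modulus $\lambda$ of \cite{KKOY} is the ratio of the roots of
$x^2+x+a_2$, or equivalently of
\[
p(k)=k^2+ck+1 .
\]
These roots are required to be distinct, so $c^2\ne4$. The large volume
limit $|a_2|\to\infty$, $\lambda\to-1$ is the member $c=0$ of the
family \eqref{eq:curve}.

\begin{prop}\label{prop:curve}
For every $c\in\C$ with $c^2\neq4$, the threefold \eqref{eq:curve} has
a projective crepant resolution $(Y^c,w)$ of theta type.
\end{prop}

\begin{proof}
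(i) \emph{The resolution on $x_0=1$.} This open set is the toric
variety $T$ of the cone over the rectangle $[0,3]\times[-1,1]$. Along
the divisor attached to a lattice point $(m,n)$, the functions
$x_1,\dots,x_5$ vanish to orders $m$, $3-m$, $1$, $1-n$, $1+n$. Star
subdivisions at $(3,0)$ and then at $(0,0)$ cut the rectangle into four
triangles with common vertex $(3,0)$. Each triangle gives a chart
$\{\xi\eta=\zeta^3\}\times\C_k$. On the two upper ones we have
\[
\begin{array}{lll}
\text{(I)} & (x_1,\dots,x_5)=(\xi,\,k^3\eta,\,k\zeta,\,\zeta,\,k^2\zeta),
 & w=\xi+k^3\eta+p(k)\zeta,\\[3pt]
\text{(II)} & (x_1,\dots,x_5)=(k^3\xi,\,\eta,\,k\zeta,\,k,\,k\zeta^2),
 & w=k^3\xi+\eta+k\,p(\zeta).
\end{array}
\]
Their overlap is the part $\eta\ne0$ of (I). The lower charts are
obtained by exchanging $x_4$ and $x_5$, and the coordinates $k$ of the
two charts (I) are reciprocal. Subdividing at the remaining lattice
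points replaces $\{\xi\eta=\zeta^3\}$ by its minimal resolution in
every chart. This gives a projective crepant resolution
$\widetilde T\to T$.

\smallskip
(ii) \emph{The double curves.} In the charts (I), the two exceptional
curves sweep out ruled surfaces $S_1,S_2$ over $\PP^1_k$, which meet
transversally in a section $q_3$. The minimal resolution has three
charts, with
\[
(\xi,\eta,\zeta)=(u,\,u^2v^3,\,uv),\qquad (u^2v,\,uv^2,\,uv),\qquad
(u^3v^2,\,v,\,uv).
\]
On them $w$ equals, respectively,
\[
u\bigl(1+p(k)v+k^3uv^3\bigr),\qquad uv\bigl(u+k^3v+p(k)\bigr),\qquad
v\bigl(k^3+p(k)u+u^3v\bigr).
\]
So the divisor of $w$ is $S_1+S_2+S_3$, where the brackets define
$S_3$. Since $p(0)\ne0$, the brackets cut out on $S_1$ and $S_2$ the
smooth sections $\xi/\zeta=-p(k)$ and $\eta/\zeta=-p(k)/k^3$. On $q_3$
they cut out the two simple roots of $p$. Thus the zero fiber has the
required form near $S_1\cup S_2$.

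\smallskip
(iii) \emph{There are no other singular points in $\widetilde T$.} At a
singular point of the zero fiber, $w$ is killed by the torus vector
fields with weights $(1,-1,0,0,0)$, $(0,0,0,1,-1)$ and $(3,0,1,1,1)$.
Hence
\[
x_1=x_2,\qquad x_4=x_5,\qquad 3x_1+cx_3+x_4+x_5=0 .
\]
Together with $w=0$ this gives $x_1=0$, and then all the $x_i$ vanish.
In a chart (I) this means $\xi=\zeta=0$, so the point lies on
$S_1\cup S_2$ or also in a chart (II). In a chart (II) it means
$k=\eta=\zeta=0$, and there $\partial w/\partial k=1$.

\smallskip
(iv) \emph{The locus $x_0=0$.} The singular curves of $T$ are sections
of $w$, so they stay away from this locus. On it $x_3=x_4x_5=0$, and by
the linear equation one of $x_1,x_2$ is nonzero, say $x_1$. Pass to the
affine cone and use $y=x_0x_1$ in place of $x_0$. The last equation of
\eqref{eq:curve} now has right side $wy/x_1$, and can be solved
analytically for $x_1$ near $y=0$. What remains is
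\[
yx_2=x_3^3,\qquad x_4x_5=x_3^2,
\]
with $w$ a free coordinate. This is $T\times\C_w$. We are away from the
vertex of $T$, because $x_2+x_4+x_5=-x_1\neq0$. So the singularities
are of transversal type $A_1$ or $A_2$ and are constant in $w$. Blowing
up the singular curves completes the crepant resolution, and $w$ is a
submersion over $x_0=0$.
\end{proof}

\subsection{Seidel's mirror}

Let $\Z/5$ act on $\C^3$ with weights $(1,1,3)$. Let $Y^S$ be the toric
crepant resolution of the quotient (the $\Z/5$-Hilbert scheme), with
potential
\[
w=-v_1v_2v_3+v_1^5+v_2^5+v_3^5 .
\]
Seidel's theorem \cite[Theorem~1.1]{Se} is an equivalence of
triangulated categories
\begin{equation}\label{eq:seidel}
\Fuk(C)\cong\Dsing(Y^S_0).
\end{equation}
He also describes the zero fiber. We include the short verification.

\begin{prop}\label{prop:seidel}
The model $(Y^S,w)$ is of theta type.
\end{prop}

\begin{proof}
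At a critical point in $\C^3$ we have $5v_i^5=v_1v_2v_3$ for all $i$,
so $w=-\frac25v_1v_2v_3$, and $w=0$ forces $v=0$. The action is free
off the origin. Hence $Y^S_0$ is smooth outside the exceptional
divisors $S_1,S_2$, which correspond to the rays $n_1=\frac15(1,1,3)$
and $n_2=\frac15(2,2,1)$.

Up to exchanging $e_1$ and $e_2$, the maximal cones are
$(e_1,n_1,n_2)$, $(e_1,n_1,e_3)$ and $(e_1,e_2,n_2)$. In the dual
coordinates $(k,u,v)$, $(k,u,s)$ and $(k,l,v)$, the potential is
\[
uv\bigl(u^2-k+(1+k^5)v\bigr),\quad u\bigl(1+k^5-ks+u^2s^5\bigr),\quad
v\bigl(1-kl+(k^5+l^5)v\bigr).
\]
The brackets define $S_3$. On the ruled surface $S_1=\{u=0\}$ they cut
out the section $v=1/s=k/(1+k^5)$. On the plane $S_2=\{v=0\}$ they cut
out the smooth conic whose equation in the first chart is $k=u^2$. On
$S_1\cap S_2=\PP^1_k$ they cut out the two reduced points $k=0,\infty$.
\end{proof}

\section{The intersection of two quadrics}\label{sec:quadrics}

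On $\PP^1_{(x_0:x_1)}\times\PP^1_{(y_0:y_1)}$ consider the forms
\[
f=x_1(x_0-x_1)\,y_1(y_0-y_1),\qquad g=x_0y_0 .
\]
The curves $f=0$ and $g=0$ meet transversally in four points, at which
both are smooth. In local formulas we trivialize $\cO(1,1)$ and treat
$f$ and $g$ as functions. The mirror of $X_4$ in \cite[\S5]{KKOY} is a
crepant resolution of the hypersurface
\begin{equation}\label{eq:quadrics}
f\,z_1(wz_0-z_1)=g^2z_0^2
\quad\text{in}\quad \PP^1\times\PP^1\times\PP^1_{(z_0:z_1)}\times\C_w .
\end{equation}

\begin{prop}\label{prop:quadrics}
The threefold \eqref{eq:quadrics} has a projective crepant resolution
$(Y^Q,w)$ of theta type.
\end{prop}

\begin{proof}
Near $z_0=0$ set $z_1=1$ and $t=z_0/\sqrt{1-wz_0}$. The equation
becomes $f+g^2t^2=0$, which does not involve $w$. On $t=0$ this surface
is singular only over the four nodes of $f=0$, where it has $A_1$
points. We blow up the four corresponding curves. Then $w$ is a
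submersion over $z_0=0$.

On $z_0=1$ put $z=z_1$ and $z'=w-z_1$, so that
\[
fzz'=g^2,\qquad w=z+z' .
\]
Blow up the locus $z=z'=g=0$. It is a complete intersection of
codimension three in the ambient space, and the equation vanishes to
order two along it. So the blow-up is crepant, by adjunction. In the
homogeneous coordinates $(Z:Z':G)$ of the blow-up, the proper transform
is $fZZ'=G^2$. It is covered by the charts $Z\ne0$ and $Z'\ne0$, which
are exchanged by the symmetry $z\leftrightarrow z'$. In the first one
$(z,z',g)=(e,er,eh)$, and the model reads
\[
fr=h^2,\qquad eh=g,\qquad w=e(1+r).
\]
The zero fiber is the union of
\[
S_1=\{e=x_0=0\},\qquad S_2=\{e=y_0=0\},\qquad S_3=\{r=-1\}.
\]
There are three kinds of points in this chart.
\begin{itemize}
\item Points with $h\neq0$. Here $r$ and local coordinates on
$\PP^1\times\PP^1$ form a coordinate system, and $w=x_0y_0(1+r)/h$.

\item Points with $h=f=0$. Here $g=0$, so $f,g$ are local coordinates
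on $\PP^1\times\PP^1$. Eliminating $g$ leaves $\{fr=h^2\}\times\C_e$.
We blow up the $A_1$ curve $f=r=h=0$. Away from $S_3$, the potential is
then a unit times the coordinate $e$. Near $S_3$ the functions $e,h,r$
are coordinates, and $w=e(1+r)$.

\item Points with $h=0$ and $f\ne0$. Here $r=h^2/f$ vanishes, so $w$ is
a unit times $e$ on the threefold $eh=x_0y_0$. Blowing up $S_1$ gives a
small resolution of its node and changes nothing else. The two new
charts have coordinates $(x_0,\,e/x_0,\,h)$ and $(e,\,x_0/e,\,y_0)$. In
the first, $e$ is the product of the two coordinates defining $S_1$ and
$S_2$. In the second it is a coordinate.
\end{itemize}
We obtain a crepant resolution on which the divisor of $w$ is
$S_1+S_2+S_3$, with smooth components crossing normally.

The curve $S_1\cap S_3$ is the double cover $h^2=-f$ of the line
$x_0=0$. It has two branch points, so it is a $\PP^1$. The same holds
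for $S_2\cap S_3$. The curve $S_1\cap S_2$ is the proper transform of
the smooth conic $fZZ'=G^2$ over $x_0=y_0=0$, and it meets
$S_3=\{Z+Z'=0\}$ in two points.
\end{proof}

\section{Comparison of the Fukaya categories}\label{sec:compare}

We follow the conventions of \cite[\S6]{KKOY}. The category
$\Fuk(C,B+i\omega)$ is the one to which Seidel's theorem
\eqref{eq:seidel} applies. Its large volume limit is \emph{defined} as
the completed singularity category of the Hori--Vafa zero fiber of
modulus $\lambda=-1$. In our notation,
\[
\lim_{|a_2|\to\infty}\Fuk(C,B+i\omega):=\Dsing(Y^{c=0}_0).
\]

\begin{theo}\label{theo:main}
For every $c\in\C$ with $c^2\ne4$ there are equivalences
\begin{equation}\label{eq:chain}
\Fuk(C)\;\cong\;\Dsing(Y^c_0)\;\cong\;\Dsing(Y^Q_0).
\end{equation}
Assume in addition HMS for $X_4$, that is,
$\Fuk(X_4,2\pi i\omega_{FS})\cong\overline{D^b}(Y^Q,w)$. Then there is
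a fully faithful exact functor
\[
\Psi:\ \lim_{|a_2|\to\infty}\Fuk(C,B+i\omega)\ \hookrightarrow\
\Fuk(X_4,2\pi i\omega_{FS}),
\]
and $\Fuk(C)$ itself embeds with the same image.
\end{theo}

\begin{proof}
The models $Y^c$, $Y^S$ and $Y^Q$ are of theta type by
Propositions~\ref{prop:curve}, \ref{prop:seidel} and
\ref{prop:quadrics}. Theorem~\ref{theo:theta} and \eqref{eq:seidel}
give \eqref{eq:chain}. The last category in \eqref{eq:chain} is a
direct summand of $\overline{D^b}(Y^Q,w)$, hence of
$\Fuk(X_4,2\pi i\omega_{FS})$ under the assumption. The case $c=0$
gives $\Psi$.
\end{proof}

\begin{rem}
The second equivalence in \eqref{eq:chain} is the equivalence
$\phi_\lambda$ which is expected in \cite[\S6]{KKOY} for general
$\lambda$. As in \cite[Theorem~6.1]{KKOY}, what we establish about
$\Psi$ is its existence. We do not relate it to the Bondal--Orlov
kernel.
\end{rem}

\section{Categories of singularities and gluing}\label{sec:glue}

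It remains to prove Theorem~\ref{theo:theta}. We use $\Z/2$-graded dg
categories over $\C$ up to Morita equivalence \cite[\S5.1]{Dy}. In
particular, two dg functors are isomorphic if their bimodules are
quasi-isomorphic. Fiber products are homotopy fiber products. Their
objects are pairs of objects with an isomorphism between the images,
and they do not change when either functor is replaced by an isomorphic
one.

A matrix factorization on $(Y,w)$ is a $\Z/2$-graded vector bundle with
an odd endomorphism of square $w$. These form a dg category with
morphism complexes $R\Gamma(Y,\mathcal{H}om(F,G))$. Let $\cM(Y,w)$, or
simply $\cM(Y)$, be its split-closed pretriangulated envelope. We need
three general results of Orlov.
\begin{itemize}
\item[(a)] Taking cokernels identifies $H^0\cM(Y)$ with $\Dsing(Y_0)$,
compatibly with flat pullback (\cite[Theorem~3.5]{O2}; see \cite{LP}
for this dg model).
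\item[(b)] The category $\Dsing(Y_0)$ is split-generated by the
coherent sheaves on the reduced singular locus of $Y_0$
\cite[Proposition~2.7]{O1}.
\item[(c)] If an \'etale map of models $Y'\to Y$ is an isomorphism over
the singular locus of $Y_0$, then pullback $\cM(Y)\to\cM(Y')$ is an
equivalence \cite[Corollary~3.5]{O1}.
\end{itemize}

\noindent{\bfseries Construction.}
Put $\cP=\cM(\C^3,x_1x_2x_3)$, $\Lambda=\C[t^{\pm1}]$ and
$\cE=\Perf\Lambda$. Let $\sigma$ be the involution of $\cE$ induced by
$t\mapsto t^{-1}$. For a cyclic permutation $(i,j,k)$ of $(1,2,3)$,
consider the rank one factorization
\[
K_i=(x_j,\ x_ix_k)\quad\text{on}\quad A_i=\{x_i\ne0\}\subset\C^3 .
\]
Its two entries form a regular sequence, so the cohomology of
$\End K_i$ is
\[
\cO(A_i)/(x_j,x_k)=\C[x_i^{\pm1}],
\]
in even degree. Under (a), $K_i$ is the structure sheaf of $\{x_j=0\}$.
The cone of $x_k$ on it is the structure sheaf of the punctured
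$x_i$-axis, so $K_i$ split-generates $\cM(A_i)$ by (b). Therefore
\[
\iota_i:\cE\to\cM(A_i),\qquad \Lambda\mapsto K_i,\quad t\mapsto x_i,
\]
is an equivalence (a case of Kn\"orrer periodicity). Restriction to the
$A_i$ followed by the $\iota_i^{-1}$ defines $\rho:\cP\to\cE^3$. Let
$\cT$ be the fiber product of
\begin{equation}\label{eq:standard}
\cP\xrightarrow{\ \rho\ }\cE^3\xleftarrow{\ \sigma\rho\ }\cP .
\end{equation}

Multiplying $w$ by a nonzero constant does not change $Y_0$. So
Theorem~\ref{theo:theta} follows from (a) and the next statement.

\begin{prop}\label{prop:glue}
If $(Y,w)$ is of theta type, then $\cM(Y,\kappa w)\simeq\cT$ for some
$\kappa\in\C^*$.
\end{prop}

We choose two charts, compare them on the overlap, and glue.

\begin{claim}\label{claim:charts}
After multiplying $w$ by a constant, there are affine open sets
$U,U'\subset Y$ and \'etale maps $\varphi=(x_1,x_2,x_3):U\to\C^3$ and
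$\varphi'=(x'_1,x'_2,x'_3):U'\to\C^3$ such that
\begin{itemize}
\item $U\cap\Theta=\Theta\setminus\{N\}$ and
$U'\cap\Theta=\Theta\setminus\{M\}$;
\item $x_i$ and $x'_i$ are equations of $S_i$, with $w=x_1x_2x_3$ on
$U$ and $w=x'_1x'_2x'_3$ on $U'$;
\item $\varphi$ and $\varphi'$ are isomorphisms over the union of the
coordinate axes;
\item $x_ix'_i=1$ on $q_i\setminus\{M,N\}$.
\end{itemize}
\end{claim}

\begin{proof}
At $M$ and $N$ the curve $\Theta$ looks like the three coordinate axes.
Hence sections of a line bundle on the three branches glue as soon as
their values at the triple point agree.

Let $L$ be ample on a projective closure $\overline Y$ of $Y$. Since
$q_i\cong\PP^1$, the observation gives a section of $L|_\Theta$ that
vanishes exactly at $N$. Extend it by zero to the disjoint closed set
$\overline Y\setminus Y$. By Serre vanishing, a power of it lifts to
$\overline Y$. The nonvanishing locus $U$ of the lift is affine, lies
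in $Y$, and meets $\Theta$ in $\Theta\setminus\{N\}$. Below we shrink
$U$ to principal open neighborhoods of this curve.

The curve $\Theta\setminus\{N\}$ consists of three affine lines through
$M$, so by the same observation every line bundle on it is trivial.
Lift a trivializing section of $\cO(-S_i)$ to a function $x_i$ on $U$.
After shrinking $U$, it is an equation of $S_i$. Multiplying $x_1$ by a
unit gives $w=x_1x_2x_3$.

On the affine line $q_i\setminus\{N\}$ the function $x_i$ has a single
zero, which is simple, so it is a linear coordinate. The functions
$x_j,x_k$ generate the ideal of this line. Thus $\varphi$ is \'etale
along $U\cap\Theta$, and on all of $U$ after shrinking. Over the axes
it is \'etale and bijective, hence an isomorphism.

Construct $U'$ and $\varphi'$ in the same way. As rational functions on
$q_i$, the functions $x_i$ and $x'_i$ have divisors $M-N$ and $N-M$, so
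their product is a constant $\kappa_i\neq0$. Divide both $x_i$ and
$x'_i$ by a square root of $\kappa_i$, and divide $w$ by the product of
these three roots.
\end{proof}

Put $U_i=(U\cap U')\setminus S_i$. This affine open set meets $\Theta$
in $q_i\setminus\{M,N\}$, and both $\varphi$ and $\varphi'$ map it to
$A_i$. By (c), pullback along $\varphi$ and $\varphi'$ gives
equivalences
\begin{equation}\label{eq:excision}
\cP\simeq\cM(U),\qquad \cP\simeq\cM(U'),\qquad \cM(A_i)\simeq\cM(U_i).
\end{equation}

\begin{claim}\label{claim:overlap}
The functors $\varphi^*\iota_i$ and $\varphi'^*\iota_i\sigma$ from
$\cE$ to $\cM(U_i)$ are isomorphic.
\end{claim}

\begin{proof}
The unit $x'_j/x_j$ gives an $\cO(U_i)$-linear isomorphism of
factorizations $\varphi^*K_i\cong\varphi'^*K_i$. Let $R$ be their
common endomorphism dg algebra. The two functors come from the
homomorphisms $\Lambda\to R$ sending $t$ to $x_i$ and to $1/x'_i$. The
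difference $x_i-1/x'_i$ vanishes on $q_i$, so it lies in the ideal
$(x_j,x_k)$ and is a coboundary in $R$.

For a homomorphism $t\mapsto a$, the corresponding $\Lambda$--$R$
bimodule $R$ has the resolution
\[
0\to\Lambda\otimes R\xrightarrow{\ t\otimes1-1\otimes a\ }
\Lambda\otimes R\to R\to0 .
\]
Changing $a$ by a coboundary changes the first map by a null-homotopic
map of bimodules. So the two cones are isomorphic, and the two
bimodules are quasi-isomorphic.
\end{proof}

The last step is a case of Zariski descent for matrix factorizations
\cite[Appendix~A]{Pr}. We prove it by the localization method of
Thomason and Trobaugh \cite{TT}.

\begin{claim}\label{claim:descent}
Restriction identifies $\cM(Y)$ with the fiber product of
\begin{equation}\label{eq:cover}
\cM(U)\longrightarrow\prod_{i=1}^3\cM(U_i)\longleftarrow\cM(U').
\end{equation}
\end{claim}

\begin{proof}
The complexes $\mathcal{H}om(F,G)$ are acyclic off $\Theta$, because
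locally $w$ and its partial derivatives act on them null-homotopically.
The sets $U,U'$ cover $\Theta$, and $U\cap U'\cap\Theta$ is the
disjoint union of the $U_i\cap\Theta$. By Mayer--Vietoris, restriction
is fully faithful. Since $\cM(Y)$ is split-closed, the essential image
$\mathcal I$ is a thick subcategory.

The function $s=x_1+x_2+x_3$ vanishes on $U\cap\Theta$ only at $M$. The
same support property therefore gives, on cohomology,
\begin{equation}\label{eq:localize}
\prod_i\Hom_{U_i}(F,G)=\Hom_U(F,G)[s^{-1}]\qquad\text{for }F,G\in\cM(U).
\end{equation}

Consider first an object $(F,0)$ of the fiber product, so that $F$
vanishes on each $U_i$. By \eqref{eq:localize} some power $s^n$ acts by
zero on $F$. Hence $F$ is a summand of $\Cone(s^n:F\to F)$. The exact
functor $\Cone(s^n)$ takes coherent sheaves on $U\cap\Theta$ to
complexes supported at $M$. By (b), $F$ is therefore split-generated by
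the skyscraper sheaf $\cO_M$. The pair $(\cO_M,0)$ comes from $Y$, so
$(F,0)\in\mathcal I$.

Now take any object $(F,F',\gamma)$, where $\gamma:F'\to F$ is an
isomorphism on the $U_i$. It suffices to treat its direct sum with its
shift. If $F'$ is the image of an idempotent $\pi$ in $\dsing(U'_0)$,
then $F'\oplus F'[1]=\Cone(1-\pi)$ lies in $\dsing(U'_0)$ itself.
Bounded complexes of coherent sheaves extend from $U'_0$ to $Y_0$. So
we may assume that $F'=G|_{U'}$ with $G\in\cM(Y)$.

By \eqref{eq:localize}, $\gamma=\psi/s^n$ for some $\psi:G|_U\to F$.
This gives morphisms in the fiber product
\[
(F,\,F',\,\gamma)\xleftarrow{\ (\psi,\,1)\ }(G|_U,\,G|_{U'},\,s^{-n})
\xrightarrow{\ (s^n,\,1)\ }(G|_U,\,G|_{U'},\,1).
\]
Both cones have zero second component, so they lie in $\mathcal I$. The
right-hand object lies in $\mathcal I$, and hence so does the left-hand
one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
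Rescale $w$ as in Claim~\ref{claim:charts}. Using \eqref{eq:excision},
identify the outer terms of \eqref{eq:cover} with $\cP$ by $\varphi^*$
and $\varphi'^*$, and the middle term with $\cE^3$ by the functors
$\varphi^*\iota_i$. The left arrow becomes $\rho$ by definition. The
right arrow becomes $\sigma\rho$ by Claim~\ref{claim:overlap}. So
\eqref{eq:cover} is equivalent to \eqref{eq:standard}, and
Claim~\ref{claim:descent} gives $\cM(Y)\simeq\cT$.
\end{proof}

\begin{thebibliography}{KKOY}

\bibitem[BP]{BP} V.~Baranovsky and J.~Pecharich, \emph{On equivalences
of derived and singular categories}, Cent. Eur. J. Math. 8 (2010).

\bibitem[BO]{BO} A.~Bondal and D.~Orlov, \emph{Semiorthogonal
decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[Br]{Br} T.~Bridgeland, \emph{Flops and derived categories},
Invent. Math. 147 (2002).

\bibitem[Dy]{Dy} T.~Dyckerhoff, \emph{Compact generators in categories
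of matrix factorizations}, Duke Math. J. 159 (2011); arXiv:0904.4713.

\bibitem[KKOY]{KKOY} A.~Kapustin, L.~Katzarkov, D.~Orlov and M.~Yotov,
\emph{Homological Mirror Symmetry for manifolds of general type},
Cent. Eur. J. Math. 7 (2009); arXiv:1004.0129.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989).

\bibitem[LP]{LP} K.~Lin and D.~Pomerleano, \emph{Global matrix
factorizations}, Math. Res. Lett. 20 (2013); arXiv:1101.5847.

\bibitem[O1]{O1} D.~Orlov, \emph{Formal completions and idempotent
completions of triangulated categories of singularities}, Adv. Math.
226 (2011); arXiv:0901.1859.

\bibitem[O2]{O2} D.~Orlov, \emph{Matrix factorizations for nonaffine
LG-models}, Math. Ann. 353 (2012); arXiv:1101.4051.

\bibitem[PS1]{PS1} J.~Pascaleff and N.~Sibilla, \emph{Fukaya categories
of higher-genus surfaces and pants decompositions}, arXiv:2103.03366.

\bibitem[PS2]{PS2} J.~Pascaleff and N.~Sibilla, \emph{Singularity
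categories of normal crossings surfaces, descent, and mirror symmetry},
arXiv:2208.03896.

\bibitem[Pr]{Pr} A.~Preygel, \emph{Thom--Sebastiani and duality for
matrix factorizations}, arXiv:1101.5834.

\bibitem[Se]{Se} P.~Seidel, \emph{Homological mirror symmetry for the
genus two curve}, J. Algebraic Geom. 20 (2011); arXiv:0812.1171.

\bibitem[Sm]{Sm} I.~Smith, \emph{Floer cohomology and pencils of
quadrics}, Invent. Math. 189 (2012); arXiv:1006.1099.

\bibitem[TT]{TT} R.~Thomason and T.~Trobaugh, \emph{Higher algebraic
$K$-theory of schemes and of derived categories}, The Grothendieck
Festschrift III, Birkh\"auser, 1990.

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Three-dimensional flops and
noncommutative rings}, Duke Math. J. 122 (2004).

\end{thebibliography}

\end{document}
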